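\documentclass[preprint,aps,nofootinbib,amssymb]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Neutrino Mass Hierarchy and a TeV Scale Seesaw\\ with One Right-Handed Neutrino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a TeV scale seesaw mechanism with a one-loop Dirac mass and only one right-handed neutrino $N$. The complete two-loop mass matrix of the light neutrinos is governed by a positive Gram matrix, and one $N$ can give mass to all three. If the fermions in the loop couple to orthogonal lepton states, the spectrum obeys the sharp leading-order bounds $m_3>3m_2$ and $m_3>2(m_1+m_2)$. The ordering is then normal and $\sum_i m_i<0.078$ eV. In a model with two identical sets of loop particles, $m_1=0$ and $m_2/m_3$ depends only on ratios of the heavy masses. Oscillation data therefore determine the seesaw scale: $M_N=(2.13\pm0.04)\Lambda$ at leading order when the charged particles in the loop have a common mass $\Lambda$. These particles cannot decouple. We also discuss lepton flavor violation and collider signatures.
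\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have established two facts about neutrino masses that the Standard Model (SM) does not explain. The masses are very small, and their hierarchy is mild: the two largest differ by a factor of at most about six \cite{nufit}. The first fact is usually traced to the Weinberg operator \cite{weinberg}. Its best known origin is the type-I seesaw \cite{seesaw},
\begin{equation}
M_\nu=-M_DM_R^{-1}M_D^T .
\label{typeI}
\end{equation}
For Dirac masses near the weak scale, $M_R$ is far beyond experimental reach. A TeV scale $M_R$ requires either $M_D\lesssim1$ MeV or a cancellation in the matrix product \cite{ks}.

Chao \cite{chao} proposed to obtain a small $M_D$ from a loop of vector-like charged fermions and charged scalars; see also the earlier Ref.~\cite{nasri}. The idea has since been combined with dark matter and gauged $B-L$ \cite{kns2}, carried to two-loop Dirac masses \cite{arbelaez}, and realized with a non-invertible selection rule \cite{nomura}. These models use two or three right-handed neutrinos to describe the data, and they leave two questions open. First, the light spectrum is fitted with free Yukawa matrices. Second, nothing ties $M_R$ to the masses of the particles in the loop, which we call mediators. The induced Yukawa coupling is dimensionless, so the mediators can be made arbitrarily heavy without changing Eq.~(\ref{typeI}) \cite{arbelaez}.

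The work closest to ours is that of Kanemura, Nabeshima and Sugiyama \cite{kns1,kns2}. They pointed out that Eq.~(\ref{typeI}) misses a one-particle-irreducible diagram of the same order. They wrote it as a two-loop integral in their model, and remarked that one right-handed neutrino can then give a mass matrix of rank two. A mild hierarchy can also come from adding a tree-level and a one-loop mass \cite{grimus,ibarra,scoto}, but the mass ratio then depends on free couplings.

In this paper we show that, with a single right-handed neutrino, the irreducible diagram answers both questions. Its size relative to the seesaw term involves no Yukawa coupling and is restricted by positivity. This gives sharp bounds on the light spectrum and an upper bound on the lightest mediator mass. With an exchange symmetry, the measured ratio $\Delta m^2_{21}/\Delta m^2_{31}$ fixes the heavy neutrino mass in terms of the mediator masses. To our knowledge, no earlier seesaw model with a radiative Dirac mass makes these predictions.

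Section II defines the model. In Section III we derive the mass matrix, the bounds and the seesaw scale, and then turn to experimental signatures. Section IV contains our conclusions. The loop function is analyzed in Appendix A, and alternative settings are given in Appendix B.

\section{The model}

We write all fermions as left-handed Weyl fields. We add to the SM one neutral singlet $N$ and $n\le3$ vector-like charged singlets $(S_a,S_a^c)$. The charged fermions are grouped into sectors. Each sector $A$ also contains a scalar doublet $\eta_A$ and a charged singlet $\Phi_A^+$, and has its own exact parity $D_A$. We write $A(a)$ for the sector of $S_a$. Lepton number $L$ and a parity $P$ are imposed on the dimension-four terms and are broken softly. The charges are listed in Table~\ref{charges}.

\begin{table}[h]
\caption{Charges of the fields. Fields of other sectors are even under $D_A$.}
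\label{charges}
\centering
\begin{tabular}{c|cccccccc}
\hline
fields & $\ell$ & $e^c$ & $N$ & $S_a$ & $S_a^c$ & $H$ & $\eta_A$ & $\Phi_A^+$\\
\hline
$SU(2)_L$ & 2&1&1&1&1&2&2&1\\
$Y$ & $-1/2$&1&0&$-1$&1&$1/2$&$1/2$&1\\
$L$ & 1&$-1$&$-1$&1&$-1$&0&0&0\\
$P$ & $-$&$-$&$+$&$+$&$+$&$+$&$-$&$+$\\
$D_A$ & $+$&$+$&$+$&$-$&$-$&$+$&$-$&$-$\\
\hline
\end{tabular}
\end{table}

The most general new Yukawa, fermion mass and cubic terms are
\begin{align}
-{\cal L}={}&\sum_a\Big[f_{\alpha a}\,(\eta_{A(a)}^\dagger\ell_\alpha)S_a^c+h_a\Phi^+_{A(a)}S_aN+M_aS_aS_a^c\Big]\nonumber\\
&+\frac12M_NNN+\sum_A\mu_A\Phi_A^-\,(\eta_A^Ti\sigma_2H)+{\rm h.c.},
\label{lag}
\end{align}
where $\alpha=e,\mu,\tau$ and we choose $M_a,M_N,\mu_A>0$. The operator $\ell HN$ is odd under $P$. It is generated only through the dimensionful parameters $\mu_A$ and needs no counterterm.

All scalar masses and quartic couplings allowed by the symmetries are included. We work in the vacuum where only $\langle H^0\rangle=v/\sqrt2$ is nonzero. The charged scalars $\eta_A^+$ and $\Phi_A^+$ then mix through the mass matrix entry $\mu_Av/\sqrt2$. If $M_{A\pm}$ are their physical masses, the Euclidean mixed propagator is
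\begin{equation}
\langle\Phi_A^+\eta_B^-\rangle(k)=-\frac{\delta_{AB}\,\mu_Av/\sqrt2}{(k^2+M_{A+}^2)(k^2+M_{A-}^2)} .
\label{prop}
\end{equation}
The quartic couplings are chosen so that the lightest particle of each sector is a neutral component of $\eta_A$. It is stable, as in the inert doublet model \cite{idm}.

With one sector and $n=3$, the mediators have the gauge quantum numbers of Ref.~\cite{chao}. The second doublet is inert here, as in the one-loop model of Ref.~\cite{arbelaez}.

Our main example, the \emph{symmetric model}, has two sectors with one fermion each. Let $\ell'_a=\sum_\alpha V_{\alpha a}\ell_\alpha$ with $V$ unitary. For $a=1,2$ we impose a parity $P_a$ under which $\ell'_a$ and $\eta_a$ are odd, broken softly by $\mu_a$. We also impose a parity $P_3$ on $\ell'_3$, and the exchange $1\leftrightarrow2$ of the doublets $\ell'_a$ together with the sectors. Then
\begin{equation}
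f_{\alpha a}=fV_{\alpha a},\qquad h_a=h,\qquad \mu_a=\mu,\qquad M_a=M_S,\qquad M_{a\pm}=M_\pm .
\label{sym}
\end{equation}

The charged lepton Yukawa matrix preserves $P$ but breaks these flavor symmetries, and it determines $V$. The resulting relative corrections to Eq.~(\ref{sym}) are of order $y_\tau^2/16\pi^2$ times a logarithm, which is below $10^{-4}$ even for a Planck scale cutoff. Appendix B shows how this breaking can be made soft.

\section{Phenomenological analysis}

We discuss (A) the neutrino mass matrix, (B) the mass hierarchy, (C) the seesaw scale, and (D) flavor violation and collider signatures. Neutrino masses are computed at their leading order, which is two loops, with no expansion in $v$. We label them so that $m_1\le m_2\le m_3$.

\subsection{Neutrino masses}

We first find all the leading diagrams. Every vertex conserves $L$ along the fermion line, so the open line of a Majorana mass diagram must contain $M_N$. To reach $N$ from either external neutrino, the line must pass through an $f$ vertex and an $h$ vertex. At least four boson legs are therefore attached to it.

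Remove the open line, and let the remaining connected pieces have $n_i$ legs and $l_i$ loops. The diagram has $\sum_i(n_i-1+l_i)$ loops. Tadpoles are absorbed in $v$, so $n_i\ge2$ and there are at least two loops. There are exactly two only if the line is $\nu$--$S$--$N$--$S$--$\nu$ and its four scalar legs are joined by two free propagators.

We may thus integrate out the fermions at tree level and contract the scalars as free fields. Let $G_M(x)$ be the Fourier transform of $1/(k^2+M^2)$. For a constant field $\nu_\alpha$, integrating out $S_a$ gives the term $X_\alpha(x)\nu_\alpha N(x)$ in $-{\cal L}$, with
\begin{equation}
X_\alpha(x)=-\sum_af_{\alpha a}h_aM_a\,\Phi_{A(a)}^+(x)\int d^4y\,G_{M_a}(x-y)\,\eta_{A(a)}^-(y).
\end{equation}
Integrating out $N$ then gives $\frac12(M_\nu)_{\alpha\beta}\nu_\alpha\nu_\beta$, where
\begin{equation}
(M_\nu)_{\alpha\beta}=-M_N\int d^4x\,G_{M_N}(x)\,\langle X_\alpha(x)X_\beta(0)\rangle .
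\label{XX}
\end{equation}

For each fermion, with $A=A(a)$, define
\begin{equation}
F_a(x)=\int\frac{d^4k}{(2\pi)^4}\frac{e^{ik\cdot x}}{(k^2+M_a^2)(k^2+M_{A+}^2)(k^2+M_{A-}^2)},\qquad g_a(x)=\frac{F_a(x)}{F_a(0)} .
\label{F}
\end{equation}
By Eq.~(\ref{prop}), the one-loop Dirac mass is
\begin{equation}
(M_D)_\alpha=\langle X_\alpha\rangle=\sum_au_{\alpha a},\qquad
u_{\alpha a}=\frac{\mu_Av}{\sqrt2}\,f_{\alpha a}h_aM_aF_a(0).
\label{u}
\end{equation}

There are three Wick contractions in Eq.~(\ref{XX}). The one containing $\langle\Phi^+\Phi^+\rangle$ vanishes by charge conservation. The one that closes each $X$ on itself gives $M_DM_D^T$. The crossed one joins the $\Phi^+$ of each $X$ to the $\eta^-$ of the other, and requires both fermions to be in the same sector. Only bosons are contracted, so there is no relative sign:
\begin{equation}
\langle X_\alpha(x)X_\beta(0)\rangle=\sum_{a,b}u_{\alpha a}u_{\beta b}\big[1+\delta_{A(a)A(b)}\,g_a(x)g_b(x)\big].
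\end{equation}
Let $u_a$ be the flavor vector with components $u_{\alpha a}$. The complete result is
\begin{align}
M_\nu&=-\frac1{M_N}\sum_{a,b}(1+c_{ab})\,u_au_b^T,
\label{master}\\
c_{ab}&=\delta_{A(a)A(b)}\int d^4x\,M_N^2G_{M_N}(x)\,g_a(x)g_b(x).
\label{c}
\end{align}
The $1$ in Eq.~(\ref{master}) is the seesaw formula, and $c_{ab}$ is the irreducible diagram. We write $r_a=c_{aa}$ and $r=\max_ar_a$. Three properties of $c$ will be used.

(i) The weight $M_N^2G_{M_N}$ is positive with unit integral, and $0<g_a(x)<1$ for $x\neq0$ (Appendix A). Hence $c$ is a Gram matrix, and
\begin{equation}
0\le c_{ab}\le\sqrt{r_ar_b}\le r<1 .
\label{range}
\end{equation}
It is positive definite if fermions in the same sector have different masses, because the functions $1/(k^2+M_a^2)$ are then linearly independent.

(ii) In momentum space,
\begin{equation}
r_a=\left\langle\frac{M_N^2}{M_N^2+(k+q)^2}\right\rangle ,
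\label{mom}
\end{equation}
where $k$ and $q$ are averaged independently with the normalized integrand of $F_a(0)$. Thus $r_a$ increases strictly from 0 to 1 as $M_N$ goes from 0 to $\infty$.

(iii) The function $g_a(x)$, and hence $r_a$, decreases when any of the three masses in Eq.~(\ref{F}) is raised. This is proved in Appendix A.

As a first consequence, one right-handed neutrino can replace the three of Ref.~\cite{chao}. Take one sector with three different $M_a$. The matrix $B_{ab}=1+c_{ab}$ is positive definite and does not depend on $f$ or $h$. In analogy with Ref.~\cite{casas}, set
\begin{equation}
u=i\sqrt{M_N}\;U^*\,{\rm diag}(\sqrt{m_i})\;O\,B^{-1/2},\qquad OO^T=1 .
\end{equation}
Equation~(\ref{master}) gives $M_\nu=U^*{\rm diag}(m_i)U^\dagger$ for any masses and any lepton mixing matrix $U$. The couplings follow from Eq.~(\ref{u}), and must of course remain perturbative.

\subsection{The mass hierarchy}

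Drop any fermion with $u_a=0$, and let $W$ be the matrix with columns $u_a/|u_a|$. Then
\begin{equation}
M_\nu=-WKW^T,\qquad K_{ab}=\frac{|u_a||u_b|}{M_N}\,B_{ab}.
\label{K}
\end{equation}
In this subsection we assume that the columns of $f$ are orthogonal. This holds if each fermion has its own sector and its own parity $P_a$. It also holds if $f$ is flavor universal, that is, proportional to a unitary matrix. The nonzero neutrino masses are then the eigenvalues of $K$. The heavy masses and the sizes of the couplings are arbitrary.

We use Hopf's inequality \cite{hopf}. For a matrix $K$ with positive entries and largest eigenvalue $\lambda_{\max}$, every other eigenvalue satisfies
\begin{equation}
\frac{|\lambda|}{\lambda_{\max}}\le\frac{\kappa-1}{\kappa+1},\qquad
\kappa^2=\max_{i,j,k,l}\frac{K_{ij}K_{kl}}{K_{il}K_{kj}} .
\label{hopf}
\end{equation}
The factors $|u_a|$, which contain all the Yukawa couplings, cancel in $\kappa$. Equation~(\ref{range}) gives $\kappa\le1+r$, and therefore
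\begin{equation}
\frac{m_2}{m_3}\le\frac{r}{2+r}<\frac13 .
\label{b1}
\end{equation}
The inverted ordering, in which the two largest masses are almost equal, is excluded.

To bound $m_1$, put $p_a=|u_a|^2/\sum_b|u_b|^2$ and measure masses in units of $\sum_b|u_b|^2/M_N$. The trace of $K$, and its expectation value in the unit vector $(\sqrt{p_a})$, give
\begin{equation}
m_1+m_2+m_3=1+\sum_ar_ap_a,\qquad
m_3\ge1+\sum_{a,b}c_{ab}p_ap_b\ge1+\sum_ar_ap_a^2 .
\end{equation}
Hence $m_3-2(m_1+m_2)\ge1-\sum_ar_ap_a(2-3p_a)$. The sum has at most three terms, with $p(2-3p)\le1/3$ and $0<r_a<1$. We conclude that
\begin{equation}
m_3>2(m_1+m_2).
\label{b2}
\end{equation}

Both bounds are sharp. As $r\to1$, two identical sectors give $m_1:m_2:m_3=0:1:3$, and three identical sectors give $1:1:4$.

We use the values $\Delta m_{21}^2=(7.49\pm0.19)\times10^{-5}$ eV$^2$ and $\Delta m_{31}^2=(2.513\pm0.02)\times10^{-3}$ eV$^2$ of Ref.~\cite{nufit}, so that
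\begin{equation}
\rho\equiv\sqrt{\Delta m_{21}^2/\Delta m_{31}^2}=0.1726\pm0.0023 .
\label{rho}
\end{equation}
Any allowed spectrum has $m_2/m_3\ge\rho$. At the central values, Eq.~(\ref{b2}) is saturated by $(m_1,m_2,m_3)=(11.4,\,14.3,\,51.4)$ meV. It follows that
\begin{equation}
m_1<11.4\ {\rm meV},\qquad \sum_im_i<0.078\ {\rm eV}.
\end{equation}

A stronger bound holds if there is only one sector. Order the fermions by increasing mass. By property (iii), $B_{ab}$ does not increase with either index. If $i\le k$ then $B_{kl}\le B_{il}$, and if $i>k$ then $B_{ij}\le B_{kj}$. In both cases the ratio in Eq.~(\ref{hopf}) is at most $1+r$, so
\begin{equation}
\frac{m_2}{m_3}\le\frac{\sqrt{1+r}-1}{\sqrt{1+r}+1}<3-2\sqrt2\simeq0.1716 .
\label{b3}
\end{equation}
This bound is also sharp. Take two fermions with $|u_2|^2=2|u_1|^2$. Send $M_2\to\infty$, so that $r_2,c_{12}\to0$, and then $M_N\to\infty$, so that $r_1\to1$. The eigenvalues of $K$ become proportional to $2\pm\sqrt2$.

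Even at the $2\sigma$ lower edge of Eq.~(\ref{rho}), Eq.~(\ref{b3}) needs $r>0.97$. With orthogonal couplings, one sector can therefore work only if the heavy masses are widely separated. This is why the symmetric model has two.

\subsection{The seesaw scale}

Consider first arbitrary couplings, with the $u_a$ linearly independent. Let $\Delta\ge1$ be the ratio of the largest to the smallest eigenvalue of $W^\dagger W$. Orthogonal couplings have $\Delta=1$. Each singular value of $WKW^T$ equals the corresponding eigenvalue of $K$ times a number between these two eigenvalues of $W^\dagger W$. Applying Eq.~(\ref{b1}) to $K$ gives
\begin{equation}
\rho\le\frac{m_2}{m_3}\le\Delta\,\frac r{2+r}.
\end{equation}
Appendix A shows that $r\le M_N^2/(3\Lambda_{\min}^2)$, where $\Lambda_{\min}$ is the smallest charged mediator mass. Therefore
\begin{equation}
\Lambda_{\min}<\sqrt{\frac{\Delta}{6\rho}}\;M_N\simeq\sqrt\Delta\,M_N .
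\label{nodec}
\end{equation}
The solar splitting thus requires a new charged particle near or below the seesaw scale, unless the Yukawa vectors are almost linearly dependent. No flavor symmetry was used here.

Now take the symmetric model, where $|u_1|=|u_2|\equiv u_0$ and $r_1=r_2=r$. Then
\begin{equation}
K=\frac{u_0^2}{M_N}\begin{pmatrix}1+r&1\\1&1+r\end{pmatrix}.
\end{equation}
A sum of a democratic and a unit matrix is familiar from models with permutation symmetry \cite{fty}, where the relative coefficient is free. Here it is a calculated function of the heavy masses. The spectrum is
\begin{equation}
m_1=0,\qquad m_2=r\,\frac{u_0^2}{M_N},\qquad m_3=(2+r)\frac{u_0^2}{M_N},\qquad
\frac{m_2}{m_3}=\frac r{2+r}.
\label{spectrum}
\end{equation}
Up to phases, the eigenstates are $\nu'_3$ and $(\nu'_1\mp\nu'_2)/\sqrt2$. Any mixing matrix $U$ is obtained by a choice of $V$.

The data now require
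\begin{equation}
r=\frac{2\rho}{1-\rho}=0.417\pm0.007 .
\label{rdata}
\end{equation}
By property (ii), this equation has exactly one solution $M_N$ for each set of charged masses $(M_S,M_+,M_-)$.

When these three masses equal $\Lambda$, $r$ is a function $R(\xi)$ of $\xi=M_N^2/\Lambda^2$. In Appendix A we find
\begin{equation}
R(\xi)=\int_0^1dw\;\varphi\big(\xi w(1-w)\big),\qquad
\varphi(y)=\frac{y\,(2+3y-6y^2+y^3+6y\ln y)}{(1-y)^4},
\label{R}
\end{equation}
with the values
\begin{equation}
R(4)=\frac{36-32\ln2}{35}\simeq0.3948,\qquad R(9/2)=0.4163\pm0.0002 .
\label{values}
\end{equation}
The second value corresponds to $m_2/m_3=0.1723$. Linear interpolation gives $M_N/\Lambda\simeq2.121+17(\rho-0.1723)$, which can also be used with newer measurements such as Ref.~\cite{juno}. With Eq.~(\ref{rho}),
\begin{equation}
M_N=(2.13\pm0.04)\,\Lambda .
\label{scale}
\end{equation}
The error is experimental. Three-loop corrections are suppressed by one more loop factor and have not been computed.

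For unequal masses, order $(M_S,M_+,M_-)$ as $\Lambda_1\le\Lambda_2\le\Lambda_3$. Property (iii) gives $R(M_N^2/\Lambda_3^2)\le r\le R(M_N^2/\Lambda_1^2)$. Together with Eq.~(\ref{second}) of Appendix A, this yields
\begin{equation}
\max\,(2.13\,\Lambda_1,\ 1.2\,\Lambda_2)\le M_N\le2.13\,\Lambda_3 ,
\label{window}
\end{equation}
where 2.13 carries the error in Eq.~(\ref{scale}). If the mediators are at the TeV scale, so is the seesaw. Conversely, $M_N=1$ TeV implies that each sector has a charged particle below about 470 GeV and a second one below 840 GeV.

The absolute mass scale fixes one product of couplings. For nearly equal masses $F_a(0)=1/(32\pi^2\Lambda^2)$, so that
\begin{equation}
u_0=\frac{|fh|\,\mu v}{32\sqrt2\,\pi^2\Lambda}=\sqrt{\tfrac12(m_3-m_2)M_N}.
\end{equation}
As an example, take $\Lambda=500$ GeV and $\mu=50$ GeV. Mixing splits $M_\pm^2$ by $\pm3.5\%$, which affects $r$ only at second order. We find $M_N\simeq1.06$ TeV, $u_0\simeq0.15$ MeV and $|fh|\simeq2.7\times10^{-3}$. One may choose $f=0.04$ and $h=0.067$. No cancellation is involved.

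\subsection{Lepton flavor violation and collider signatures}

In the symmetric model, the mediators couple equally to the two lepton states orthogonal to the massless neutrino:
\begin{equation}
(ff^\dagger)_{\alpha\beta}=|f|^2\,(\delta_{\alpha\beta}-U_{\alpha1}^*U_{\beta1}).
\label{ff}
\end{equation}
Radiative lepton decays proceed through a loop of $S_a$ and $\eta_a^0$. For a common neutral scalar mass $m_\eta$ and $y=M_S^2/m_\eta^2$, the standard one-loop formula \cite{lavoura} gives
\begin{equation}
\frac{{\rm BR}(\ell_\alpha\to\ell_\beta\gamma)}{{\rm BR}(\ell_\alpha\to\ell_\beta\nu\bar\nu)}
=\frac{3\alpha_{\rm em}|f|^4}{64\pi G_F^2m_\eta^4}\,|U_{\alpha1}U_{\beta1}|^2\left[\frac{\varphi(y)}{6y}\right]^2 .
\end{equation}
The ratios of the three decay rates are therefore fixed by $U$.

In the example above, with $m_\eta\simeq M_S$ and $\varphi(1)=1/2$, we have ${\rm BR}(\mu\to e\gamma)\simeq9\times10^{-8}|f|^4|U_{e1}U_{\mu1}|^2$. Unitarity gives $|U_{e1}U_{\mu1}|^2\le1/4$, so the branching ratio is at most about $6\times10^{-14}$. The MEG II limit is $1.5\times10^{-13}$ \cite{meg}.

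The charged mediators are pair produced at the LHC through their gauge interactions. The decay $S_a^-\to\ell_\alpha^-\eta_a^0$ gives leptons and missing energy. Summed over the two degenerate fermions, Eq.~(\ref{ff}) gives the flavor fractions $(1-|U_{\alpha1}|^2)/2$. The electron fraction is $0.16$.

For equal mediator masses, $N$ is the heaviest new state and is hard to produce. This changes if the scalars are much lighter than $S$. As $M_\pm\to0$, the integral $F_a(0)$ is dominated by small momenta, so Eq.~(\ref{mom}) gives $r\to1$ at any fixed $M_N/M_S$. The solution of Eq.~(\ref{rdata}) then has $M_N/M_S\to0$, and the decay $S^-\to N\Phi^-$ opens. The Majorana state decays through an off-shell $S$ to $\Phi^\pm\ell^\mp\eta^0$, with equal tree-level rates for the two signs. Pair production of $S$ then leads to same-sign dileptons, and the masses in this cascade would test Eq.~(\ref{rdata}) directly.

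\section{Concluding remarks}

When the Dirac mass arises at one loop, a single right-handed neutrino produces the solar and atmospheric scales at the same order. For orthogonal couplings, positivity of the two-loop kernel forces a normal and hierarchical spectrum, Eqs.~(\ref{b1}) and (\ref{b2}). For general couplings it bounds the lightest mediator mass, Eq.~(\ref{nodec}). In the symmetric model the ratio of the two measured splittings determines $M_N$ from the charged particle masses, Eqs.~(\ref{scale}) and (\ref{window}).

The lepton mixing angles and the common scale of the new particles remain inputs. We have not computed the relic abundance of the stable scalars or the reach of LHC searches. An inverted ordering or $\sum_im_i$ above $0.078$ eV would exclude every version of Eq.~(\ref{lag}) with orthogonal couplings.

\appendix

\section{The loop function}

\subsection{Dependence on the mediator masses}

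Let $s_1\le s_2\le s_3$ be the squared masses in Eq.~(\ref{F}). Feynman parameters give
\begin{equation}
\prod_{i=1}^3\frac1{k^2+s_i}=\int ds\,\frac{T(s)}{(k^2+s)^3},
\end{equation}
where the graph of $T$ is the triangle of unit area with base $[s_1,s_3]$ and peak at $s_2$. The Fourier transform of $(k^2+s)^{-3}$ is $zK_1(z)/(32\pi^2s)$, with $z=\sqrt s\,|x|$ and $K_1$ the modified Bessel function. Hence
\begin{equation}
g(x)=\int ds\,p(s)\,zK_1(z),\qquad p(s)=\frac{T(s)/s}{\int ds'\,T(s')/s'} .
\end{equation}
Since $(zK_1)'=-zK_0<0$, the function $zK_1$ falls from 1 to 0. This proves $0<g(x)<1$ for $x\ne0$.

Now take distinct masses and raise one $s_i$ to $\tilde s_i$ without changing their order. On successive intervals of $s$, the ratio of the new triangle to the old one is
\begin{equation}
\begin{array}{llll}
i=1:\quad&0,\quad&\propto(s-\tilde s_1)/(s-s_1),\quad&{\rm const};\\
i=2:&{\rm const},\quad&\propto(s-s_1)/(s_3-s),&{\rm const};\\
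i=3:&{\rm const},&\propto(\tilde s_3-s)/(s_3-s),&\infty .
\end{array}
\end{equation}
The pieces join continuously, so the ratio is nondecreasing. Thus $\tilde p-p$ changes sign once, from negative to positive, and has zero integral. Its integral against the decreasing function $zK_1$ is negative. A general increase of a mass follows by composing such steps and by continuity. This proves property (iii).

\subsection{Equal masses}

For equal masses, the normalized weight in Eq.~(\ref{mom}) is $32\pi^2\Lambda^2/(k^2+\Lambda^2)^3$, with measure $d^4k/(2\pi)^4$. One Feynman parameter gives the weight of $Q=k+q$:
\begin{equation}
96\pi^2\Lambda^4\int_0^1dw\,\frac{w^2(1-w)^2}{[\Lambda^2+w(1-w)Q^2]^4}.
\end{equation}
The substitution $t=w(1-w)Q^2/\Lambda^2$ leads to Eq.~(\ref{R}), with
\begin{equation}
\varphi(y)=\int_0^\infty\frac{6t\,dt}{(1+t)^4}\,\frac y{y+t}.
\label{phi}
\end{equation}
Using $t/(y+t)\le1$ we get $\varphi(y)\le2y$, and so $R(\xi)\le\xi/3$. With property (iii), this is the bound used in Eq.~(\ref{nodec}).

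To evaluate $R$, put $\tau=1/(1+t)$ in Eq.~(\ref{phi}). This gives
\begin{equation}
1-\varphi(y)=\int_0^1d\tau\,\frac{6\tau(1-\tau)^2}{1-(1-y)\tau}.
\end{equation}
Expanding the denominator, we obtain for $0\le\xi\le8$ the absolutely convergent series
\begin{equation}
1-R(\xi)=\sum_{j=0}^\infty\frac{12\,e_j}{(j+2)(j+3)(j+4)},\qquad
e_j=\int_0^1dw\,[1-\xi w(1-w)]^j .
\end{equation}
Integration by parts gives
\begin{equation}
(2j+1)\,e_j=1+2j\,(1-\xi/4)\,e_{j-1},\qquad e_0=1 .
\end{equation}

At $\xi=4$ we have $e_j=1/(2j+1)$. Partial fractions sum the series to $(32\ln2-1)/35$, of which the terms with $j\ge11$ contribute $0.00095$.

At $\xi=9/2$ the terms with $j=0,\dots,10$ are
\begin{equation}
\begin{gathered}
0.5,\quad0.05,\quad0.0175,\quad0.00709,\quad0.00348,\quad0.00190,\\
0.00113,\quad0.00071,\quad0.00047,\quad0.00033,\quad0.00023,
\end{gathered}
\end{equation}
and their sum is $0.58284$. The recurrence shows by induction that $3/4\le(2j+1)e_j\le1$. The remainder therefore lies between $3/4$ and 1 times the remainder at $\xi=4$. This gives Eq.~(\ref{values}).

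\subsection{The second lightest mediator}

By property (iii), $r$ is at most its value for the masses $(0,\Lambda_2,\Lambda_2)$. There $t=k^2/\Lambda_2^2$ has the density $1/(1+t)^2$, and the larger of two independent values has the density $2t/(1+t)^3$.

With $C=k^2+q^2+M_N^2$, the angular average of $1/[M_N^2+(k+q)^2]$ in four dimensions is
\begin{equation}
\frac2{C+\sqrt{C^2-4k^2q^2}}\le\frac1{M_N^2+\max(k^2,q^2)} .
\end{equation}
The inequality follows from $C^2-4k^2q^2\ge(|k^2-q^2|+M_N^2)^2$. Setting $\xi=M_N^2/\Lambda_2^2$, we find
\begin{equation}
r\le\int_0^\infty\frac{2t\,dt}{(1+t)^3}\,\frac\xi{\xi+t}
=\frac{\xi\,(\xi^2-1-2\xi\ln\xi)}{(\xi-1)^3}.
\label{second}
\end{equation}
The right side increases with $\xi$ and equals $0.396$ at $M_N=1.2\,\Lambda_2$. This is three standard deviations below Eq.~(\ref{rdata}), so $M_N>1.2\,\Lambda_2$.

\section{Alternative settings of the model}

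The flavor symmetries of Section II can be imposed on all dimension-four terms. Add three charged vector-like singlets $(E,E^c)$ that are even under every $D_A$. Let $E^c$ transform like $\ell'$, and let $E$ and $e^c$ be flavor singlets. All three fields are odd under $P$. The terms responsible for charged lepton masses are then
\begin{equation}
-{\cal L}_e=\sum_ay_a(H^\dagger\ell'_a)E_a^c+E\,(M_EE^c+M'e^c)+{\rm h.c.},\qquad y_1=y_2 .
\end{equation}
For $M'\ll M_E$, the charged lepton Yukawa matrix is $-yM_E^{-1}M'$, as in the universal seesaw \cite{universal}. It is arbitrary, and it breaks the flavor symmetries only through mass terms. The diagrams of Section III A are unchanged.

The mediators can also be placed in larger representations. Let $S$ and $\Phi$ have weak isospin $I$, let $\eta$ have isospin $I'=I\pm1/2$, and let each have $N_c$ color components. We assume that each sector carries a conserved $U(1)$ charge, so that $\langle\eta\eta\rangle=\langle\Phi\Phi\rangle=0$. We work to leading order in $v$.

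Each component of the loop now acts as a separate sector. The lepton vertex and the Higgs vertex carry the same Clebsch--Gordan coefficient. A component therefore enters with a weight $\omega\propto I+I_3+1$ for $I'=I+1/2$, and $\omega\propto I-I_3$ for $I'=I-1/2$. In both cases the nonzero weights are proportional to $1,2,\dots,k$, with $k=\min(2I+1,2I'+1)$.

The seesaw term is proportional to $(\sum\omega)^2$ and the crossed term to $\sum\omega^2$, where the sums include color. Equation~(\ref{master}) therefore holds with $c\to c/d$, where
\begin{equation}
d=\frac{(\sum\omega)^2}{\sum\omega^2}=N_c\,\frac{3k(k+1)}{2(2k+1)} .
\end{equation}
For orthogonal couplings and sectors of the same type, Eq.~(\ref{b1}) becomes $m_2/m_3<1/(2d+1)$. This bound is at most $1/7$ for colored mediators, and at most $7/43\simeq0.163$ for $k\ge3$. Both cases conflict with Eq.~(\ref{rho}). Within this class, the data thus select colorless singlet--doublet ($d=1$) or doublet--triplet ($d=9/5$) mediators.

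\end{document}
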